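\documentclass[11pt,reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\pp}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rg}{\mathscr{R}}
\newcommand{\DV}{\mathscr{D}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\brho}{{\bm\rho}}
\newcommand{\uc}{u^{\mathrm c}}
\newcommand{\duc}{\dot u^{\mathrm c}}
\newcommand{\gmin}{\gamma_{\min}}
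\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Cauchy--Born elastodynamics of multi-lattices]
{Cauchy--Born Elastodynamics of Multi-Lattices\\ up to the Loss of Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We justify the Cauchy--Born wave equation, with sharp rates, for arbitrary
  multi-lattices with summable many-body interactions, in every dimension and
  for large deformations. The approximation is valid as long as the continuum
  solution is classical and phonon-stable, and it breaks down once a phonon is
  unstable.
\end{abstract}

\maketitle

\section{Introduction}
The Cauchy--Born rule assigns to a strained crystal the energy density of a
homogeneously deformed lattice. If the unit cell contains several atoms (a
{\em multi-lattice}), their relative shifts are relaxed as well. For static
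problems the resulting model has been justified by E and Ming \cite{EM1}, who
include multi-lattices, and by Braun and Schmidt \cite{BS}, who include
boundary conditions.

Less is known about the passage from Newton's equations to the Cauchy--Born
wave equation. Chains were studied in \cite{BLL,CKS}, and small displacements
on a torus, for short times, in \cite{EM2}. Ortner and Theil \cite{OT} proved
an $O(\eps^2)$ error estimate, $\eps$ being the lattice spacing, for Bravais
lattices in dimension $d\le3$ and small strains. They admit interactions of
infinite range; a pair potential must decay like $r^{-\alpha}$ with
$\alpha>d+5/2$. They list as open problems large deformations, the
characterization of the maximal time interval, and multi-lattices. Braun
\cite{Br} established an atomistic G\aa rding inequality and used it to treat
large deformations and long times, for Bravais lattices with finite interaction
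range in a bounded domain. Both \cite{OT} and \cite{Br} control the strain
pointwise by an inverse estimate, and therefore need a consistency error
smaller than $\eps^{d/2}$. This is false in high dimensions, for slowly
decaying interactions, and for a general multi-lattice already when $d=2$.

In this article we remove that restriction and address the three problems of
\cite{OT} together. Our convergence result, Theorem~\ref{th:main}, holds for
every multi-lattice, in every dimension, and on every time interval on which the
continuum solution is classical and stable. The interaction need only be
summable, which for pair potentials means $\alpha>d$. Theorem~\ref{th:inst} is a
converse, valid for every such crystal.

\subsection{Main results}
We consider a periodic crystal with $S$ atoms per cell, of masses $\mu_a$ that
sum to one, and a many-body site potential $V$ acting on scaled finite
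differences $Du$. The atomistic and the Cauchy--Born equations of motion are
\[
  \mu\ddot u+D^*V'(Du)=0 \qquad\text{and}\qquad
  \ddot U=\dv\pp_FW(\nabla U,p),\quad \pp_pW(\nabla U,p)=0 .
\]
A continuum solution predicts the displacement $\uc_a=U+\eps p_a$ for the atoms
of index $a$. Let $\gmin(t)$ be the infimum over $x$ of the phonon stability
constant of the homogeneous crystal with strain $\nabla U(t,x)$ and shifts
$p(t,x)$. The rates are given by two moduli $\omega_1(\eps),\omega_2(\eps)$,
defined in \eqref{eq:omega}, which tend to zero for every summable interaction.
For pair and embedded atom potentials that decay like $r^{-\alpha}$,
\begin{equation}\label{eq:rates}
  \omega_\nu(\eps)\lesssim
  \begin{cases}
    \eps^{\alpha-d}, & d<\alpha<d+\nu,\\
    \eps^\nu|\log\eps|, & \alpha=d+\nu,\\
    \eps^\nu, & \alpha>d+\nu .
  \end{cases}
\end{equation}
Let $(\dot U,\nabla U,p)$ have Sobolev regularity $s$, where $s>d/2+1$ is an
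integer, on a time interval $[0,T^*)$, and let $T<T^*$.

\medskip\noindent{\bf Theorem A (Convergence).} {\em Suppose that $\gmin>0$ on
$[0,T]$. For small $\eps$ there are atomistic solutions $u^\eps$ whose strains
and shifts converge uniformly on $[0,T]$ to those of $\uc$. The error in the
energy norm is $O(\omega_1)$. In the centrosymmetric case, with $s\ge3$, the
error in strain and velocity is $O(\omega_2)$. Every solution that starts at an
energy distance $\delta\le c\,\eps^{d/2}$ from $u^\eps$ stays within distance
$C\delta$. For a Bravais lattice, $u^\eps$ may be given the same initial data as
$U$.}

\medskip\noindent{\bf Theorem B (Breakdown).} {\em Suppose that $\gmin(t_0)<0$
for some $t_0<T$. Then no family of atomistic solutions is both uniformly
convergent and stable on $[0,T]$ in the sense of Theorem A. Moreover, for each
$N\ge1$ and small $\eps$, every ball of initial data of radius $\eps^N$ contains
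data for which the sum of the energy error and the uniform error reaches
$c/(N|\log\eps|)$.}

\medskip
The precise statements are Theorem~\ref{th:main} and Corollary~\ref{th:cor}.
The rate $\omega_2$ is attained for every decay profile, and without symmetry the
rate can be as slow as $\eps$ (Proposition~\ref{th:sharp}). In particular, the
estimate of \cite{OT} holds for $\alpha>d+2$, and no weaker power decay
guarantees it. Together, Theorems A and B identify the maximal time interval
whenever $\gmin$ changes sign at its first zero.

In one respect we assume more than \cite{OT}: we use $s+5$ derivatives of $V$
instead of four. Unlike \cite{Br}, we do not treat boundaries. For $S>1$ the
initial data of $u^\eps$ are constructed in the proof; Remark~\ref{rem:data}
lists cases where those of $\uc$ are admissible.

\subsection{New concepts}
We solve the lattice equations on all translates of the lattice at once, so
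that they can be differentiated. The error is then measured together with its
space-time derivatives at an intermediate scale $h=\omega_\nu^{1/s}\gtrsim\eps$.
At this scale the pointwise control of the strain requires only
$h^s\ll h^{1+d/2}$, which is true however slowly $\omega_\nu$ decays. Smoothing
at a scale tied to the small parameter goes back to Bona and Smith \cite{BoSm}.

A multi-lattice has optical modes of frequency $1/\eps$, which must not be
excited. We control them through time derivatives, as in Kreiss's bounded
derivative principle \cite{Kr}. Suitable initial data are produced by switching
off the residual force during a time $h$. A similar ramp is known in geophysical
fluid dynamics as optimal balance \cite{VD}.

For Theorem B it is easy to destabilize the motion at time $t_0$. The difficulty
is to achieve this by a small change of the {\em initial} data, since the flow up
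to $t_0$ may distort distances exponentially in $1/\eps$. We use Hofer's
energy--capacity inequality \cite{Ho}, which is insensitive to this distortion.

\subsection{Outline}
Sections~\ref{sec:atom} and~\ref{sec:cb} introduce the two models and the
G\aa rding inequality. In Section~\ref{sec:stress} we construct an approximate
solution and estimate its residual. Theorem A is proved in
Section~\ref{sec:wave} and Theorem B in Section~\ref{sec:inst}. The appendices
contain two calculus lemmas, the treatment of singular potentials, and examples
showing sharpness.

\subsection{Summary of notation}
Throughout, $d\ge1$, $s>d/2+1$ is an integer, and $k:=s+5$. We write $\nabla$
for spatial derivatives, $\nabla_\rho=\rho\cdot\nabla$, and $\pp$ for any first
derivative in space or time. Multi-indices $\beta$ refer to space-time. The
norms of $L^2$, $L^\infty$ and $H^s$ are taken over $\R^d$ at a fixed time. The
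constants in $\lesssim$ and $\approx$ may depend on the crystal, on $V$, on the
continuum solution and on $T$, but not on $\eps$ or on bonds.

\section{The Atomistic Model}\label{sec:atom}
\subsection{Lattice functions and fields}
Let $\xi_1,\dots,\xi_S\in\R^d$ be distinct modulo $\Z^d$, and let
$\Lambda_a:=\xi_a+\Z^d$ and $\Lambda:=\bigcup_a\Lambda_a$. The atoms of
$\Lambda_a$ have mass $\mu_a>0$, with $\sum_a\mu_a=1$. A {\em bond} $\rho$
consists of two indices $\rho^-,\rho^+\in\{1,\dots,S\}$ and a nonzero vector in
$\xi_{\rho^+}-\xi_{\rho^-}+\Z^d$, also denoted by $\rho$. The set of bonds is
$\Rg$, and their lengths are bounded away from zero.

A displacement $u=(u_a)_{a=1}^S$ is either a {\em lattice function},
$u_a:\eps\Lambda_a\to\R^d$, or a {\em field}, $u_a:\R^d\to\R^d$. In both cases we
define the finite differences and their adjoint by
\[
  D_\rho u(x):=\frac{u_{\rho^+}(x+\eps\rho)-u_{\rho^-}(x)}{\eps},\qquad
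  (D^*\tau)_a(x):=\frac1\eps\Big(\sum_{\rho^+=a}\tau_\rho(x-\eps\rho)
  -\sum_{\rho^-=a}\tau_\rho(x)\Big).
\]
On the lattice, $\|f\|_{\ell^2}^2:=\eps^d\sum_x|f(x)|^2$. The pairing
$\la\cdot,\cdot\ra$ is that of $\ell^2$ or $L^2$, summed over indices or bonds.
For {\em stencils} $G=(G_\rho)$, {\em bond forces} $\tau=(\tau_\rho)$ and any
norm $X$ we set
\[
  \|G\|_X:=\sup_\rho|\rho|^{-1}\|G_\rho\|_X,\qquad
  \|\tau\|_{X,*}:=\sum_\rho|\rho|\,\|\tau_\rho\|_X .
\]
The {\em strain bonds} $\Rg_{\rm str}$ are those with $\rho^-=\rho^+$ and vector
$e_i$, $1\le i\le d$. For $a\ge2$ the {\em shift bond} $\rho_a$ leads from index
$1$ to index $a$ and has vector $\xi_a-\xi_1$. Let $|v|_1^2$ be the sum of
$\|D_\rho v\|_{\ell^2}^2$ over all strain and shift bonds. Every bond $\rho$ is a
chain of $O(|\rho|)$ such bonds or their reverses. Hence
\begin{equation}\label{eq:norms}
  |v|_1\approx\|Dv\|_{\ell^2},\qquad\text{while clearly}\qquad
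  \|Dv\|_{\ell^\infty}\le\eps^{-d/2}\|Dv\|_{\ell^2}.
\end{equation}
The definition of $|v|_1$ and the first relation carry over to fields, with
$L^2$ in place of $\ell^2$. The {\em energy norm} is
$\|u\|_\EE:=\|Du\|_{\ell^2}+\|\dot u\|_{\ell^2}$. Since $s-1>d/2$, the Sobolev
embedding on cubes of side $\eps$ gives, for $f:\R^d\to\R^d$,
\begin{equation}\label{eq:sample}
  \|f\|_{\ell^2}\lesssim\sum_{j\le s-1}\eps^j\|\nabla^jf\|_{L^2}.
\end{equation}

\subsection{Assumptions on the interaction potential}\label{sec:V}
\subsubsection{Smoothness and decay}
Let $\DV:=\{g=(g_\rho)_{\rho\in\Rg}:\sup_\rho|g_\rho|/|\rho|<\infty\}$. We assume
that $V=\sum_aV^a:\DV\to\R$, where the site energy $V^a$ depends only on the
bonds with $\rho^-=a$. The partial derivatives $V_\brho$, $\brho\in\Rg^j$,
exist for $j\le k$. They and $V$ are continuous along bounded sequences in $\DV$
that converge componentwise. As in \cite{OT}, we set
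$m(\brho):=\prod_i|\rho_i|\,\sup_\DV|V_\brho|$ and require
\begin{equation}\label{eq:decay}
  \sum_\rho|\rho|\,|V_\rho(0)|<\infty,\qquad
  M^{(j)}:=\sum_{\brho\in\Rg^j}m(\brho)<\infty\quad(2\le j\le k).
\end{equation}
Potentials that are singular when atoms meet are reduced to this case in
Appendix~\ref{sec:examples}. We write $V'=(V_\rho)$, $V''=(V_{\rho\vs})$, and so
on, and assume that the reference state is an equilibrium, $D^*V'(0)=0$.

Truncating to finitely many bonds shows that the chain rule and Taylor's formula
hold, with absolutely convergent sums. For stencils $Y,X_1,\dots,X_l$ with
$1\le l<k$,
\begin{equation}\label{eq:multi}
  \big\|V^{(l+1)}(Y)[X_1,\dots,X_l]\big\|_{L^2,*}\le M^{(l+1)}
  \sup_{\vs_1,\dots,\vs_l}\Big\|\prod_i\frac{|X_{i,\vs_i}|}{|\vs_i|}\Big\|_{L^2},
\end{equation}
and likewise on the lattice. With $|\brho|:=\sum_i|\rho_i|$, we define
\begin{equation}\label{eq:omega}
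  \omega_\nu=\omega_\nu(\eps):=\sum_{j=2}^k\sum_{\brho\in\Rg^j}
  m(\brho)\min(1,\eps|\brho|)^\nu,\qquad\nu=1,2 .
\end{equation}
Dominated convergence shows that $\omega_\nu\to0$ as $\eps\to0$. If $V$ is not
affine, then $\eps\lesssim\omega_1$, and by the Cauchy--Schwarz inequality
$\omega_1^2\lesssim\omega_2\le\omega_1$.

\subsubsection{Symmetry}
The following condition is assumed only where stated. Suppose that
$\Lambda=-\Lambda$, and define $\bar a$ by $\Lambda_{\bar a}=-\Lambda_a$. Let
$-\rho$ be the bond with the opposite vector and with indices
$(-\rho)^\pm=\overline{\rho^\pm}$. The crystal is {\em centrosymmetric} if
\begin{equation}\label{eq:symm}
  \mu_{\bar a}=\mu_a\qquad\text{and}\qquad
  V\big((-g_{-\rho})_{\rho}\big)=V(g)\quad\forall g\in\DV .
\end{equation}
For $S=1$ this is the symmetry of \cite{OT}. For $2$-lattices, Van Koten and
Ortner \cite{VKO} used it to prove second-order accuracy of the Cauchy--Born
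energy.

\subsection{Equations of motion}
The formal energy $\eps^d\sum_a\sum_{x\in\eps\Lambda_a}V^a(Du(x))$ leads to
Newton's equations
\begin{equation}\label{eq:newton}
  \mu\ddot u+D^*V'(Du)=0,\qquad (\mu u)_a:=\mu_au_a .
\end{equation}
For fixed $\eps$, \eqref{eq:multi} shows that $u\mapsto D^*V'(Du)$ is globally
Lipschitz from $\|D\cdot\|_{\ell^2}$ to $\ell^2$. Thus all data of finite energy
norm generate a unique global solution, with $u-u(0)\in C^2(\R;\ell^2)$. These are
the solutions that we consider.

Equation \eqref{eq:newton} also makes sense for fields. Since $V^a$ involves only
bonds that start at index $a$, a continuous field that solves it restricts to a
solution on the lattice.

\section{The Cauchy--Born Approximation}\label{sec:cb}
\subsection{Classical solutions}
A homogeneous state is a pair $w=(F,p)$, with $F\in\R^{d\times d}$ and
$p\in(\R^d)^S$. Its stencil and its energy density are
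\[
  g(w)_\rho:=F\rho+p_{\rho^+}-p_{\rho^-},\qquad W(w):=V(g(w)).
\]
The derivatives of $W$ of orders $2,\dots,k$ are bounded. As $W$ is invariant
under a common translation of the $p_a$, we have $\sum_a\pp_{p_a}W=0$, and we
normalize the shifts to lie in $\PP:=\{p:\sum_a\mu_ap_a=0\}$.

A {\em classical solution} on $[0,T^*)$ is a pair $(U,p)$, with $p$ taking values
in $\PP$, such that $w:=(\nabla U,p)$ satisfies
\begin{gather}
  \ddot U=\dv\pp_FW(w),\qquad\pp_pW(w)=0,\label{eq:cb}\\
  \pp^\beta(\dot U,w)\in C([0,T^*);L^2)\qquad\text{for }|\beta|\le s.
  \label{eq:reg}
\end{gather}
This is the class of the local existence theory \cite{HKM}; for $S=1$, $d\le3$ and
$s=3$ it is the one used in \cite{OT}. In particular, $w$ is bounded and Lipschitz
continuous on compact time intervals. We set $\uc_a:=U+\eps p_a$. The solution is
{\em centrosymmetric} if the crystal is and $p_{\bar a}=-p_a$ for all $a$.

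\subsection{Stability}
The phonon stability constant of a state (cf.\ \cite{EM1,HO,OT}) is
\[
  \gamma(w):=\inf\big\{\la V''(g(w))Dv,Dv\ra:
  v\text{ a finitely supported lattice function},\ |v|_1=1\big\}.
\]
By scaling it is independent of $\eps$, and by \eqref{eq:multi} it is Lipschitz
continuous in $w$. Hence $\gmin(t):=\inf_x\gamma(w(t,x))$ is continuous.

\begin{lemma}\label{th:optical}
  If $\gamma(w)>0$, then $\pp_p^2W(w)[q,q]\gtrsim\gamma(w)|q|^2$ for all
  $q\in\PP$. Consequently, $\pp_p^2W(w)$ maps $\PP$ bijectively onto
  $\{B\in(\R^d)^S:\sum_aB_a=0\}$.
\end{lemma}
\begin{proof}
  Let $v_a=\eps\varphi q_a$, with $\varphi\in C_c^\infty$ and
  $\|\varphi\|_{L^2}=1$. As $\eps\to0$, dominated convergence gives
  $\la V''(g(w))Dv,Dv\ra\to\pp_p^2W(w)[q,q]$ and
  $|v|_1^2\to\sum_a|q_a-q_1|^2\gtrsim|q|^2$. The second statement follows by
  counting dimensions.
\end{proof}

The next lemma extends Braun's G\aa rding inequality \cite{Br} to multi-lattices
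and to infinite range.

\begin{lemma}\label{th:garding}
  Let $x\mapsto w(x)$ have Lipschitz constant $L$, and let
  $\gamma(w(x))\ge\gamma_0>0$ for all $x$. There are $\eta_0,\eps_0,C_G>0$,
  depending only on the crystal, $V$, $L$ and $\gamma_0$, with the following
  property. If $\eps\le\eps_0$ and
  $|Y_\rho-g(w)_\rho|\le|\rho|\big(\eta_0+L\min(1,\eps|\rho|)\big)$ for all $x$
  and $\rho$, then
  \[
    \la V''(Y)Dv,Dv\ra\ge\tfrac12\gamma_0|v|_1^2-C_G\|v\|^2
  \]
  for all lattice functions $v\in\ell^2$ and all fields $v\in L^2$.
\end{lemma}
\begin{proof}
  The statement for fields follows by averaging over the lattices
  $y+\eps\Lambda$, $y\in[0,\eps)^d$. So let $v$ be a lattice function.
  Replacing $Y$ by $g(w)$ changes the form by at most
  $C(\eta_0+L\omega_1)|v|_1^2$, and we make this at most
  $\frac18\gamma_0|v|_1^2$. By \eqref{eq:decay} there is an $R$, larger than the
  lengths of the strain and shift bonds, such that omitting all bonds longer than
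  $R$ changes any form $\la V''(\cdot)Dv,Dv\ra$ by at most
  $\frac1{16}\gamma_0|v|_1^2$. Let $K(x)$ be the truncation of $V''(g(w(x)))$.

  Take $\varphi_j=\varphi(\cdot/r_0-j)$, $j\in\Z^d$, with $\varphi\in C_c^\infty$
  and $\sum_j\varphi_j^2=1$. For $\eps R\le r_0$, the matrix $K$ differs from
  $K(r_0j)$ by $O(Lr_0)$ wherever the truncated stencil of $\varphi_jv$ is nonzero.
  For small $r_0$ we thus have
  $\la KD(\varphi_jv),D(\varphi_jv)\ra\ge\frac78\gamma_0|\varphi_jv|_1^2$. Now
  \[
    D_\rho(\varphi_jv)(x)=\varphi_j(x)D_\rho v(x)
    +\eps^{-1}\big(\varphi_j(x+\eps\rho)-\varphi_j(x)\big)v_{\rho^+}(x+\eps\rho).
  \]
  Summing over $j$ therefore gives
  $\la KDv,Dv\ra\ge\frac78\gamma_0|v|_1^2-C(|v|_1\|v\|+\|v\|^2)$, and Young's
  inequality completes the proof.
\end{proof}

\section{Stress and Consistency}\label{sec:stress}
In this section and the next we fix a classical solution and a time $T<T^*$ such
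that $\gmin>0$ on $[0,T]$, and hence on a slightly longer interval. We take
$\nu=1$ in general, and allow $\nu=2$ if the solution is centrosymmetric and
$s\ge3$. For small $\eps$ we set
\begin{equation}\label{eq:h}
  h:=\omega_\nu^{1/s},\qquad\text{so that}\qquad
  \eps\lesssim\omega_1\lesssim h\to0 .
\end{equation}

\subsection{Smoothing}
Extend $(U,p)$ to $t\in[-1,0]$ by a higher-order reflection, which preserves
\eqref{eq:reg}. Choose $\vartheta\in C_c^\infty((1,2)\times\R^d)$ with
$\int\vartheta P=P(0)$ for all polynomials $P$ of degree at most $s$. With
$X=(t,x)$, let
\[
  f_h(X):=\int\vartheta(Y)f(X+hY)\dd Y .
\]
For $t\ge-h$ this involves only positive times, where \eqref{eq:cb} holds.
Taylor's formula gives
\begin{equation}\label{eq:moll}
  \|\pp^\beta(f-f_h)\|\lesssim h^{j-|\beta|}\|\pp^jf\|\quad(|\beta|\le j\le s+1),
  \qquad\|(h\pp)^\beta f_h\|\lesssim\|f\|\quad(\text{all }\beta),
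\end{equation}
both in $L^\infty_tL^2_x$ and in $L^\infty_{t,x}$. The norms on the right are
taken over a slightly longer time interval. In particular, $\gamma(w_h)$ is
bounded below by a positive constant on $[-h,T]\times\R^d$.

We write $f=\OO(\delta)$ if $\|(h\pp)^\beta f\|_{L^2}\lesssim\delta$ for all
$|\beta|\le s$ and $t\in[-h,T]$. We write $f=\OO_\infty(\delta)$ for the same
bounds in $L^\infty$, and $f=\OO^1(\delta)$ if $f$ and $\pp f$ are $\OO(\delta)$.
For stencils and bond forces the norms $\|\cdot\|_X$ and $\|\cdot\|_{X,*}$ are
meant. Leibniz's rule gives
$\OO_\infty(\delta)\cdot\OO(\delta')=\OO(\delta\delta')$, and \eqref{eq:moll} gives
\begin{equation}\label{eq:wh}
  \pp^\beta w_h=\OO(1)\quad(|\beta|\le s),\qquad w_h,\ \pp w_h=\OO_\infty(1).
\end{equation}
These relations persist under any number of further derivatives $h\pp$. Smoothing
\eqref{eq:cb} and applying Lemma~\ref{th:comm}, we obtain
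\begin{equation}\label{eq:cbh}
  \ddot U_h-\dv\pp_FW(w_h)=\OO(h^s),\qquad\pp_pW(w_h)=\OO^1(h^s).
\end{equation}

\subsection{The residual}
\begin{theorem}\label{th:cons}
  There is a $\PP$-valued corrector $q$ on $[-h,T]\times\R^d$, with
  $q=\OO^1(\omega_1)$ and $q=\OO_\infty(\omega_1)$, and with $q=0$ if $\nu=1$ or
  $S=1$, for which the following holds. The field $z_a:=U_h+\eps(p_h+q)_a$ and its
  stencil $Z:=Dz$ satisfy
  \begin{equation}\label{eq:Z}
    Z,\ \pp Z=\OO_\infty(1),\qquad
    |Z_\rho-g(w_h)_\rho|\lesssim|\rho|\big(\min(1,\eps|\rho|)+\omega_1\big),
  \end{equation}
  and the residual $r:=\mu\ddot z+D^*V'(Z)$ has the form
  \begin{equation}\label{eq:res}
    r=f+D^*\sigma,\qquad f=\OO(h^s),\qquad\sigma=\OO^1(h^s),
  \end{equation}
  where $\sigma$ vanishes except on the shift bonds.
\end{theorem}
\begin{proof}
  In this proof we drop the subscript $h$ and write $w=(F,p)$, $g=g(w)$,
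  $P=p+q$ and $\lambda_{\rho\vs}:=\min\big(1,\eps(|\rho|+|\vs|)\big)$.

  {\it 1. The corrector.} If $\nu=1$, let all quantities defined in this step be
  zero. If $\nu=2$, let for $\theta\in[0,1]$
  \[
    L^\theta_{\rho\vs}:=\eps\big[\tfrac12(\nabla_\vs F)\vs
    +\nabla_\vs p_{\vs^+}-\theta\nabla_\rho g_\vs\big]
    \quad\text{if }\eps(|\rho|+|\vs|)\le1,
  \]
  and $L^\theta_{\rho\vs}:=0$ otherwise. Set
  \[
    A^\theta_\rho:=\sum_\vs V_{\rho\vs}(g)L^\theta_{\rho\vs},\qquad
    B_a:=\sum_{\rho^+=a}A^1_\rho-\sum_{\rho^-=a}A^0_\rho .
  \]
  By Lemma~\ref{th:optical} there is a unique $q\in\PP$ with
  \begin{equation}\label{eq:q}
    \big(\pp_p^2W(w)q\big)_a=-B_a+\mu_a\textstyle\sum_{a'}B_{a'} .
  \end{equation}
  Since $|L^\theta_{\rho\vs}|\lesssim|\vs|\lambda_{\rho\vs}|\nabla w|$, we have
  $q=\Gamma(w)\nabla w$, where $\Gamma$ and its derivatives up to order
  $k-2=s+3$ are $O(\omega_1)$ on the range of $w$. Using \eqref{eq:wh}, $s\ge3$
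  and $\omega_1\lesssim h$, we obtain
  \begin{equation}\label{eq:qb}
    q,\pp q,\pp^2q=\OO(\omega_1),\quad\pp^3q=\OO(1),\quad
    q=\OO_\infty(\omega_1),\quad\pp q=\OO_\infty(1).
  \end{equation}
  The bounds \eqref{eq:Z} now follow from
  \begin{equation}\label{eq:Zform}
    Z_\vs(x)=\int_0^1F(x+\theta'\eps\vs)\vs\dd\theta'
    +P_{\vs^+}(x+\eps\vs)-P_{\vs^-}(x).
  \end{equation}

  {\it 2. Expansion of the bond forces.} Fix $\rho$ and $\theta$, and let
  $Y(x):=Z(x-\theta\eps\rho)$ and $\tau_\rho^\theta:=V_\rho(Y)$. In the formula
  for $Y_\vs$ given by \eqref{eq:Zform}, all arguments are within
  $\eps(|\rho|+|\vs|)$ of $x$. We use Taylor's formula if this distance is at
  most one, and the triangle inequality otherwise. For $\nu=1$, where $s\ge2$,
  this gives $Y_\vs-g_\vs=|\vs|\,\OO^1(\lambda_{\rho\vs})$. For $\nu=2$ it gives
  \begin{gather*}
    Y_\vs-g_\vs=|\vs|\,\OO^1(\lambda_{\rho\vs}+\omega_1),\qquad
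    Y_\vs-g_\vs=|\vs|\,\OO_\infty(\lambda_{\rho\vs}+\omega_1),\\
    Y_\vs-g_\vs=L^\theta_{\rho\vs}+g(0,q)_\vs
    +|\vs|\,\OO^1(\lambda_{\rho\vs}^2+\lambda_{\rho\vs}\omega_1).
  \end{gather*}
  We expand $V_\rho(Y)$ about $g$, with an integral remainder of order $\nu$.
  The coefficients are derivatives $V_\brho$ of order two or three, evaluated at
  convex combinations of $g$ and $Y$. These stencils and their first derivatives
  are $\OO_\infty(1)$. Up to $s+1$ differentiations therefore replace the weight
  $m(\brho)$ by a sum of weights $m(\brho,\brho')$ of order at most $s+4$. In the
  quadratic remainder we estimate one factor $Y-g$ in $\OO$, namely the one that
  carries the derivative $\pp$ if there is one, and the other in $\OO_\infty$.
  Summation over the bonds gives $\omega_1$ if $\nu=1$, and
  $\omega_2+\omega_1^2\lesssim\omega_2$ if $\nu=2$. Thus, uniformly in $\theta$,
  \begin{equation}\label{eq:tau}
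    \tau^\theta=V'(g)+A^\theta+V''(g)\,g(0,q)+\OO^1(h^s).
  \end{equation}

  {\it 3. The stress.} Since $P\in\PP$, the total residual is
  \[
    \bar r:=\sum_ar_a=\ddot U+\frac1\eps\sum_\rho(\tau^1_\rho-\tau^0_\rho)
    =\ddot U-\dv\mathsf S^\eps,\qquad
    \mathsf S^\eps:=\sum_\rho\int_0^1\tau_\rho^\theta\dd\theta\otimes\rho .
  \]
  Here $\mathsf S^\eps$ is the analogue for fields of the atomistic stress of
  \cite{OT}. We claim that $\mathsf S^\eps=\pp_FW(w)+\OO^1(h^s)$. As
  $\pp_FW=\sum_\rho V_\rho(g)\otimes\rho$, this follows from \eqref{eq:tau} if
  $\nu=1$.

  If $\nu=2$, then $g_{-\rho}=-g_\rho$, and \eqref{eq:symm} gives
  $V_{-\rho,-\vs}(g)=V_{\rho\vs}(g)$. Also
  $L^\theta_{-\rho,-\vs}=L^\theta_{\rho\vs}$, because $p_{\bar a}=-p_a$. Hence
  $A^\theta_{-\rho}=A^\theta_\rho$ and $B_{\bar a}=B_a$. Equation \eqref{eq:q} is
  then invariant under $a\mapsto\bar a$, so $q_{\bar a}=q_a$ by uniqueness. Thus
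  the second and third terms of \eqref{eq:tau} are even in $\rho$, and they do
  not contribute to $\mathsf S^\eps$. The claim follows, and \eqref{eq:cbh} yields
  $\bar r=\OO(h^s)$.

  {\it 4. The forces on the shifts.} Let $b_a:=r_a-\mu_a\bar r$ and
  $\Pi_a:=\sum_{\rho^+=a}\tau^1_\rho-\sum_{\rho^-=a}\tau^0_\rho$. Then
  \[
    \eps b_a=\eps^2\mu_a\ddot P_a+\Pi_a-\mu_a\textstyle\sum_{a'}\Pi_{a'},\qquad
    \Pi=\pp_pW(w)+B+\pp_p^2W(w)q+\OO^1(h^s),
  \]
  where the second identity follows from \eqref{eq:tau}. The terms containing $B$
  and $q$ cancel in $\eps b$ by \eqref{eq:q}, and $\pp_pW(w)=\OO^1(h^s)$ by
  \eqref{eq:cbh}. Moreover, $\eps^2\ddot P$ is $\OO^1(\eps^2/h)=\OO^1(\eps)$ if
  $\nu=1$, and $\OO^1(\eps^2)$ if $\nu=2$. Hence $\eps b=\OO^1(h^s)$.

  {\it 5. Decomposition.} For $a\ge2$ set
  $\sigma_{\rho_a}(x):=\eps b_a(x+\eps\rho_a)$ and $f_a:=\mu_a\bar r$, and let
  \[
    f_1(x):=\mu_1\bar r(x)+\sum_{a\ge2}\big(b_a(x+\eps\rho_a)-b_a(x)\big).
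  \]
  Since $\sum_ab_a=0$, we have $r=f+D^*\sigma$. The differences in $f_1$ are
  averages of translates of $\nabla_{\rho_a}(\eps b_a)$, so they are $\OO(h^s)$.
\end{proof}

\section{Convergence on the Interval of Stability}\label{sec:wave}
\subsection{Main result}
\begin{theorem}\label{th:main}
  Let $V$ satisfy the smoothness and decay assumptions of \S\ref{sec:V}. Let
  $(U,p)$ be a classical solution with $\gmin>0$ on $[0,T]$, $T<T^*$. Let $\nu=1$,
  or let $\nu=2$ if the solution is centrosymmetric and $s\ge3$. Then there are
  $c,C,\eps_0>0$ and, for each $\eps\le\eps_0$, a solution $u^\eps$ of
  \eqref{eq:newton} with the following properties.

  (i) For all $t\in[0,T]$,
  \begin{gather*}
    \|\dot u^\eps-\duc\|_{\ell^2}
    +\max_{\rho\in\Rg_{\rm str}}\|D_\rho(u^\eps-\uc)\|_{\ell^2}\le C\omega_\nu,\\
    \|u^\eps-\uc\|_\EE\le C\omega_1,\qquad
    \|D(u^\eps-\uc)\|_{\ell^\infty}\le C\omega_\nu^{1/s}.
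  \end{gather*}

  (ii) If $\tilde u$ solves \eqref{eq:newton} and
  $\delta:=\|(\tilde u-u^\eps)(0)\|_\EE\le c\,\eps^{d/2}$, then
  $\|\tilde u-u^\eps\|_\EE\le C\delta$ on $[0,T]$.

  (iii) If $S=1$, then $u^\eps$ may be taken to be the solution with
  $u^\eps(0)=U(0)$ and $\dot u^\eps(0)=\dot U(0)$ on $\eps\Lambda$.
\end{theorem}

\begin{remark}\label{rem:data}
  1. For $S=1$ the first estimate in (i) bounds the full energy norm. If also
  $d\le3$ and $\omega_2=O(\eps^2)$, then (ii) covers all data within $O(\eps^2)$
  of those of $U$, which is the situation of \cite{OT}.

  2. By (i) and (ii), the data $\uc(0),\duc(0)$ are admissible for any
  multi-lattice if $\omega_1=o(\eps^{d/2})$. If $\nu=2$, $S=2$, and the inversion
  exchanges the two sublattices, as in diamond or hcp, then $q_1=q_2=0$. In this
  case the proof gives $\|u^\eps-\uc\|_\EE\le C\omega_2$, and
  $\omega_2=o(\eps^{d/2})$ suffices.

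  3. For singular potentials the exponent $d/2$ in (ii) cannot be lowered, since a
  perturbation of norm $C\eps^{d/2}$ can place two atoms at the same point.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  The estimate of the nonlinearity is deferred to \S\ref{sec:nonlin}.

  {\it 1. Setup.} Let $z$ and $r$ be as in Theorem~\ref{th:cons}. Let
  $\chi(t):=\chi_0(t/h)$, where $\chi_0$ is smooth, vanishes for $t\le-1/2$, and
  equals one for $t\ge0$. We seek a field $e$ such that, with $G:=De$,
  \begin{equation}\label{eq:err}
    \mu\ddot e+D^*\big[V'(Z+G)-V'(Z)\big]=-\chi r,\qquad e(-h)=\dot e(-h)=0 .
  \end{equation}
  Then $z+e$ solves \eqref{eq:newton} for $t\ge0$, and $u^\eps$ will be its
  restriction to the lattice.

  For fixed $\eps$, \eqref{eq:err} is an ordinary differential equation in the
  algebra $H^s$, and it is Lipschitz on bounded sets. Its solution exists as long
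  as $(e,\dot e)$ is bounded in $H^s$. Differentiating the equation shows that
  $e_\beta:=(h\pp)^\beta e$ belongs to $C^2_tL^2_x$ for $|\beta|\le s$. Define
  \[
    \NN^2:=\sum_{|\beta|\le s}\big(\|e_\beta\|_{L^2}^2
    +\|De_\beta\|_{L^2}^2+\|\dot e_\beta\|_{L^2}^2\big).
  \]
  This vanishes near $t=-h$. We work on the maximal subinterval of $[-h,T]$,
  starting at $-h$, on which $\NN\le h^{1+d/2}$. There Lemma~\ref{th:nonlin} gives
  \begin{equation}\label{eq:Gsup}
    \|G\|_{L^\infty}\lesssim h,\qquad\|\pp G\|_{L^\infty}\lesssim1 .
  \end{equation}

  {\it 2. Differentiated equation.} Let $K:=V''(Z+G)$ and
  \begin{equation}\label{eq:R}
    R_\beta:=(h\pp)^\beta\big[V'(Z+G)-V'(Z)\big]-K\,(h\pp)^\beta G .
  \end{equation}
  By \eqref{eq:res},
  \[
    \mu\ddot e_\beta+D^*(KDe_\beta+\tau_\beta)=-f_\beta,\qquad
    \tau_\beta:=R_\beta+(h\pp)^\beta(\chi\sigma),\qquad
    f_\beta:=(h\pp)^\beta(\chi f).
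  \]
  Let $\psi(t):=1+h^{-1}\mathbf 1_{[-h,0]}(t)$, so that
  $\int_{-h}^T\psi\le T+2$. Lemma~\ref{th:nonlin} and \eqref{eq:res} imply
  \begin{equation}\label{eq:forces}
    \|\tau_\beta\|_{L^2,*}\lesssim h\NN+h^s,\qquad
    \|\dot\tau_\beta\|_{L^2,*}\lesssim\NN+\psi h^s,\qquad
    \|f_\beta\|_{L^2}\lesssim h^s .
  \end{equation}

  {\it 3. Energy estimate.} By \eqref{eq:Z} and \eqref{eq:Gsup},
  Lemma~\ref{th:garding} applies to $Y=Z+G$ and the state $w_h$, uniformly in $t$.
  Let
  \[
    H:=C_1h^{2s}+\sum_{|\beta|\le s}\Big\{\tfrac12\la\mu\dot e_\beta,\dot e_\beta\ra
    +\tfrac12\la KDe_\beta,De_\beta\ra+\la\tau_\beta,De_\beta\ra
    +C_G\|e_\beta\|_{L^2}^2\Big\}.
  \]
  For large $C_1$ and small $h$, the G\aa rding inequality and \eqref{eq:forces}
  give $H\approx\NN^2+h^{2s}$. The terms containing $D\dot e_\beta$, which could
  only be bounded at the cost of a factor $1/\eps$, cancel in the derivative:
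  \[
    \dot H=\sum_{|\beta|\le s}\Big\{\tfrac12\la\dot KDe_\beta,De_\beta\ra
    +\la\dot\tau_\beta,De_\beta\ra-\la f_\beta,\dot e_\beta\ra
    +2C_G\la e_\beta,\dot e_\beta\ra\Big\}.
  \]
  Since $\|\pp_t(Z+G)\|_{L^\infty}\lesssim1$, we obtain $\dot H\lesssim\psi H$, and
  Gronwall's lemma yields
  \begin{equation}\label{eq:N}
    \NN\le Ch^s .
  \end{equation}
  Because $s>1+d/2$, this is less than $\frac12h^{1+d/2}$ for small $\eps$. Hence
  $e$ exists on $[-h,T]$, and \eqref{eq:Gsup} and \eqref{eq:N} hold there.

  {\it 4. Proof of (i).} From \eqref{eq:sample}, $\eps\lesssim h$ and \eqref{eq:N}
  we get $\|e\|_\EE\lesssim h^s=\omega_\nu$ on the lattice. It remains to compare
  $z$ with $\uc$. We have
  \begin{align*}
    D_\rho(z-\uc)&=\int_0^1(F_h-F)(\cdot+\theta\eps\rho)\rho\dd\theta
    +\eps D_\rho(p_h-p)+\eps D_\rho q,\\
    \dot z-\duc&=\pp_t(U_h-U)+\eps\,\pp_t(p_h-p)+\eps\dot q .
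  \end{align*}
  By \eqref{eq:moll} and \eqref{eq:sample}, the terms without $q$ are $O(h^s)$ in
  $\ell^2$, and those in the first line are $O(h)$ in $\ell^\infty$. The stencil
  $\eps Dq$ is $O(\omega_1)$ in both norms. Finally, $\eps\dot q$, and
  $\eps D_\rho q$ for a strain bond $\rho$, are
  $O(\eps\omega_1)=O(\omega_2)$ in $\ell^2$, because $\pp q=\OO(\omega_1)$.
  Together with \eqref{eq:Gsup} this proves (i).

  {\it 5. Proof of (iii).} Let $S=1$, so that $z=U_h$ and $r=\OO(h^s)$. We now solve
  the equation in \eqref{eq:err} from $t=0$, with $e(0)=(U-U_h)(0)$ and
  $\dot e(0)=\pp_t(U-U_h)(0)$. Steps 2--4 are unchanged once we know that
  $\NN(0)\lesssim h^s$. For $S=1$ we have
  $\|Dv\|_{L^2}\lesssim\|\nabla v\|_{L^2}$ and
  $\|D^*\tau\|_{L^2}\lesssim\|\nabla\tau\|_{L^2,*}$. It is thus enough to show that
  \[
    \|(h\pp)^\beta e(0)\|_{L^2}\lesssim h^{s+1}\qquad\text{for }|\beta|\le s+1 .
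  \]
  We use induction on the number $j$ of time derivatives in $\beta$. For $j\le1$ the
  bound is \eqref{eq:moll}. Let $j\ge2$ and $\Phi:=V'(Z+G)-V'(Z)$. For all
  $|\beta'|\le s$ with at most $j-2$ time derivatives, the induction hypothesis
  gives $\|(h\pp)^{\beta'}G\|_{L^2}\lesssim h^s$ at $t=0$. By the last statement
  of Lemma~\ref{th:nonlin}, also $\|(h\pp)^{\beta'}\Phi\|_{L^2,*}\lesssim h^s$.
  Applying up to $s-1$ derivatives $h\pp$, of which $j-2$ are in time, to
  $h^2\ddot e=-h^2(D^*\Phi+r)$ gives the bound for $j$.

  {\it 6. Proof of (ii).} We use the relative energy, in the manner of Dafermos
  \cite{Da}. From now on $u:=u^\eps$ and $e:=\tilde u-u$ are lattice functions, and
  $\hat e:=e-e(0)\in\ell^2$. Let
  \[
    H:=\tfrac12\la\mu\dot e,\dot e\ra
    +\int_0^1(1-\theta)\la V''(Du+\theta De)De,De\ra\dd\theta .
  \]
  The integral is the lattice sum of $V(Du+De)-V(Du)-V'(Du)De$. Since $u$ and
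  $\tilde u$ both solve \eqref{eq:newton},
  \[
    \dot H=\big\la V'(Du+De)-V'(Du)-V''(Du)De,\,D\dot u\big\ra
    \lesssim\|D\dot u\|_{\ell^\infty}\|De\|_{\ell^2}^2\lesssim\|De\|_{\ell^2}^2,
  \]
  where we used \eqref{eq:Z} and \eqref{eq:Gsup}.

  As long as $\|De\|_{\ell^2}\le\frac12\eta_0\eps^{d/2}$, \eqref{eq:norms} and (i)
  show that Lemma~\ref{th:garding} applies to $Y=Du+\theta De$ and the state $w$.
  We apply it to $\hat e$ and use $\|De(0)\|_{\ell^2}\le\delta$. For large $C_2$ this
  gives
  \[
    Q:=H+C_G\|\hat e\|_{\ell^2}^2+C_2\delta^2
    \gtrsim\|e\|_\EE^2+\|\hat e\|_{\ell^2}^2 .
  \]
  Hence $\dot Q\lesssim Q$, while $Q(0)\lesssim\delta^2$, and so
  $\|e\|_\EE\le C\delta$. If $Cc<\frac12\eta_0$, the smallness condition persists
  on $[0,T]$.
\end{proof}

\subsection{Estimating the nonlinearity}\label{sec:nonlin}
\begin{lemma}\label{th:nonlin}
  Let $\pp Z=\OO_\infty(1)$, and suppose that at some time
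  $N:=\sum_{|\beta|\le s}\|(h\pp)^\beta G\|_{L^2}\lesssim h^{1+d/2}$. Then
  $\|G\|_{L^\infty}+\|h\pp G\|_{L^\infty}\lesssim h$, and the terms \eqref{eq:R}
  satisfy
  \[
    \|R_\beta\|_{L^2,*}+\|h\pp_tR_\beta\|_{L^2,*}\lesssim hN\qquad(|\beta|\le s).
  \]
  The bound for $R_\beta$ remains valid if $N$ includes only the multi-indices with
  at most as many time derivatives as $\beta$.
\end{lemma}
\begin{proof}
  In the variable $x/h$, the function $(h\pp)^{\beta'}G_\rho/|\rho|$ has
  $H^{s-|\beta'|}$ norm $\lesssim h^{-d/2}N\lesssim h$. The first claim follows
  from $H^{s-1}\subset L^\infty$.

  We expand \eqref{eq:R} by the chain rule and use
  $V^{(j)}(Z+G)-V^{(j)}(Z)=\int_0^1V^{(j+1)}(Z+\theta G)G\dd\theta$. Then $R_\beta$
  is a finite sum of terms
  \[
    V^{(l+1)}(Z+\theta G)[X_1,\dots,X_l],\qquad l\ge2,
  \]
  some of them integrated in $\theta$ against a bounded weight. Each $X_i$ is
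  either $(h\pp)^{\beta_i}Z$ with $|\beta_i|\ge1$, or $(h\pp)^{\beta_i}G$ with
  $|\beta_i|\le s-1$. At least one is of the second kind, and
  $\sum_i\beta_i=\beta$. The derivative $h\pp_tR_\beta$ has the same form, with
  $\sum_i|\beta_i|\le s+1$ and at most $s$ derivatives on each $G$.

  Each factor of the first kind is $O(h)$ in $L^\infty$. By Lemma~\ref{th:prod},
  applied in the variable $x/h$, a product of $n$ factors of the second kind has
  $L^2$ norm $\lesssim N(h^{-d/2}N)^{n-1}\lesssim Nh^{n-1}$. As $l\ge2$,
  \eqref{eq:multi} gives the result. The last statement holds because
  Lemma~\ref{th:prod} involves only spatial derivatives of the factors.
\end{proof}

\section{Breakdown beyond the Interval of Stability}\label{sec:inst}
Appendix C of \cite{OT} shows, for a harmonic chain, that an unstable reference
lattice invalidates the error estimate. Here the crystal is arbitrary, and the
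instability may first appear at a positive time.

\subsection{Main result}
Given a solution $u^*$ of \eqref{eq:newton} and $r>0$, let $\UU$ be the set of all
solutions with $\|(u-u^*)(0)\|_\EE\le r$, and let
\[
  \eta:=\sup_{u\in\UU}\max_{[0,T]}\|D(u-\uc)\|_{\ell^\infty},\qquad
  \Delta:=\sup_{u,u'\in\UU}\max_{[0,T]}\|u-u'\|_\EE .
\]

\begin{theorem}\label{th:inst}
  Let $(U,p)$ be a classical solution, let $0\le t_0<T<T^*$, and suppose that
  $\gmin(t_0)<0$. There are $c,\eps_0>0$ such that, for all $\eps\le\eps_0$, all
  $u^*$ and all $r>0$,
  \[
    \Delta\ge c\,r\exp\Big(\frac{c}{\eta+\sqrt\eps}\Big).
  \]
\end{theorem}

\begin{corollary}\label{th:cor}
  Under the assumptions of Theorem~\ref{th:inst} the following holds.

  (i) No family of solutions satisfies both
  $\max_{[0,T]}\|D(u^\eps-\uc)\|_{\ell^\infty}\to0$ and
  Theorem~\ref{th:main}(ii).

  (ii) Let $N\ge1$ and let $\eps$ be small, depending on $N$. Then every ball of
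  initial data of radius $\eps^N$ in the energy norm contains the data of a
  solution $u$ with
  \[
    \max_{[0,T]}\big(\|u-\uc\|_\EE+\|D(u-\uc)\|_{\ell^\infty}\big)
    \ge\frac{c}{4N|\log\eps|}.
  \]
\end{corollary}
\begin{proof}
  For (i), take $u^*=u^\eps$ and $r=\eps^d$. Then $\Delta\le2Cr$, and $\eta\to0$ by
  \eqref{eq:norms}, which contradicts the theorem. If (ii) were false, then
  $\Delta\le2$ and $\eta+\sqrt\eps\le c/(2N|\log\eps|)$ for $r=\eps^N$. The theorem
  would give $2\ge c\,\eps^{-N}$.
\end{proof}

By \eqref{eq:norms}, the energy error in (ii) is at least of order
$\eps^{d/2}/|\log\eps|$. Thus for $d\le3$ an $O(\eps^2)$ estimate as in \cite{OT}
cannot extend beyond $t_0$.

\begin{proof}[Proof of Theorem~\ref{th:inst}]
  Let $\eta':=\eta+\sqrt\eps$. Since $\Delta\ge r$, we may assume, after decreasing
  $c$, that $\eta'$ is small and that $\Delta<\infty$. We pass to atomic units,
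  replacing $u(t,x)$ by $\eps^{-1}u(\eps t,\eps x)$. This turns \eqref{eq:newton}
  into the same equation with spacing one. It multiplies $r$ and $\Delta$ by the
  same factor and leaves $\eta$ unchanged. Now
  $\|\pp_tD\uc\|_{\ell^\infty}\lesssim\eps$, and the time $t_0$ becomes
  $t_1:=t_0/\eps$. Let $\|v\|_\mu^2:=\la\mu v,v\ra$.

  {\it 1. The frozen operator.} The operator $A:=-\mu^{-1}D^*V''(D\uc(t_1))D$ is
  bounded and self-adjoint on $(\ell^2,\|\cdot\|_\mu)$. There are a point $x_0$
  and a finitely supported $v_0$ with
  $\la V''(g(w(t_0,x_0)))Dv_0,Dv_0\ra<0$. Translate $v_0$ by $\xi_\eps\in\Z^d$,
  where $\eps\xi_\eps\to x_0$. Seen from $\xi_\eps$, the stencils $D\uc(t_1)$
  converge boundedly and componentwise to $g(w(t_0,x_0))$. By dominated
  convergence, the top of the spectrum of $A$ is therefore a number $\lambda^2$
  with $\lambda\ge\lambda_0>0$, where $\lambda_0$ is independent of small $\eps$.

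  {\it 2. Growth of differences.} Let $T_1:=c_1/\eta'$, with $c_1\le1$ to be chosen.
  Then $\eps T_1\le\sqrt\eps\le\eta'$, and in particular $t_1+T_1\le T/\eps$. For
  $u,u'\in\UU$, the difference $e:=u'-u$ satisfies
  \[
    \ddot e=(A+B(t))e,\qquad\|B(t)\|\le C_1\eta'\quad\text{on }[t_1,t_1+T_1],
  \]
  because $V''$ is Lipschitz. For $t\ge0$ we have
  $\|\cosh(t\sqrt A)\|=\cosh\lambda t\le e^{\lambda t}$ and
  $\|\sinh(t\sqrt A)/\sqrt A\|\le e^{\lambda t}/\lambda$. Choose a finitely
  supported $v$ with $\|v\|_\mu=1$ and
  $\|\cosh(T_1\sqrt A)v\|_\mu\ge\frac38e^{\lambda T_1}$. Suppose that
  \begin{equation}\label{eq:kick}
    e(t_1)=\kappa v,\qquad\dot e(t_1)=0,\qquad\kappa>0 .
  \end{equation}
  Duhamel's formula and Gronwall's lemma give
  $\|e(t_1+t)\|_\mu\le\kappa\exp(\lambda t+C_1\eta't/\lambda)$, and then
  \[
    \|e(t_1+T_1)-\kappa\cosh(T_1\sqrt A)v\|_\mu
    \le\kappa e^{\lambda T_1}\big(e^{C_1c_1/\lambda_0}-1\big)
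    \le\tfrac18\kappa e^{\lambda T_1},
  \]
  provided $c_1$ is small. On the other hand $\|\dot e\|_\mu\le\Delta$. Therefore
  \begin{equation}\label{eq:growth}
    \tfrac14\kappa e^{\lambda T_1}\le\|e(t_1+T_1)\|_\mu\le\kappa+T_1\Delta .
  \end{equation}

  {\it 3. Choice of the two solutions.} Let $r_1:=c_2r$, with $c_2$ so small that
  \eqref{eq:ball} below implies $u\in\UU$. Set $\kappa:=r_1^2/(2\Delta)$, and choose
  a smooth $\chi$ with $\chi(y)=\kappa y$ for $|y|\le\Delta$ and
  $|\chi|\le2\kappa\Delta=r_1^2$. Lemma~\ref{th:hofer} provides $u,u'\in\UU$ that
  satisfy \eqref{eq:pair}. Since $|\la\mu(\dot u-\dot u^*),v\ra|\le\Delta$, their
  difference satisfies \eqref{eq:kick}. Now \eqref{eq:growth} gives
  \[
    \Delta^2\ge r_1^2\,\frac{e^{\lambda_0T_1}/4-1}{2T_1}
    \ge r_1^2e^{\lambda_0T_1/2},
  \]
  as $T_1=c_1/\eta'$ is large. This is the assertion.
\end{proof}

\subsection{Prescribing the difference of two solutions}
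We use the energy--capacity inequality of Hofer (\cite{Ho}; see also
\cite[Ch.~5]{HZ}) in the following form. {\em If $H\in C_c^\infty(\R^{2n})$ and
$\max H-\min H<\pi r_1^2$, then the time-one map of its Hamiltonian flow sends some
point of the closed ball of radius $r_1$ into that ball.} By approximation, the
same is true for $H\in C^2_c$. Passing from finite-dimensional symplectic rigidity
to infinite systems by truncation is an idea of Kuksin \cite{Ku}.

\begin{lemma}\label{th:hofer}
  Let $\eps=1$, let $u^*$ solve \eqref{eq:newton}, and let $t_1\ge0$. Let $v$ be
  finitely supported, and let $\chi\in C^\infty(\R)$ satisfy $|\chi|\le r_1^2$. Then
  there are two solutions $u,u'$, both satisfying
  \begin{equation}\label{eq:ball}
    \|(u-u^*)(0)\|_{\ell^2}^2+\|\mu(\dot u-\dot u^*)(0)\|_{\ell^2}^2\le r_1^2,
  \end{equation}
  such that at time $t_1$
  \begin{equation}\label{eq:pair}
    u'=u+\chi'\big(\la\mu(\dot u-\dot u^*),v\ra\big)v,\qquad\dot u'=\dot u .
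  \end{equation}
\end{lemma}
\begin{proof}
  Let $\Omega_n$ be the set of atoms within distance $n$ of the origin, with $n$ so
  large that it contains the support of $v$. For $e$ supported in $\Omega_n$,
  consider
  \[
    \mu\ddot e=-\mathbf 1_{\Omega_n}D^*\big[V'(Du^*+De)-V'(Du^*)\big].
  \]
  This is a time-dependent Hamiltonian system for $(e,y)=(e,\mu\dot e)$. Its
  right-hand side is Lipschitz in $\ell^2$, uniformly in $n$, and vanishes at
  $e=0$. Its flow $\Phi_n$ from time $0$ to time $t_1$ is a symplectic $C^2$
  diffeomorphism.

  The Hamiltonian $H(e,y):=\chi(\la y,v\ra)$ has the time-one map
  $\phi(e,y)=(e+\chi'(\la y,v\ra)v,\,y)$. Let $\mathscr B$ be the closed ball of
  radius $r_1$. Multiply $H$ by a cut-off with values in $[0,1]$ that equals one
  near all its trajectories of duration one that start in $\Phi_n(\mathscr B)$. The
  product $\tilde H$ has oscillation at most $2r_1^2<\pi r_1^2$. Hofer's theorem,
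  applied to $\tilde H\circ\Phi_n$, gives $X_n,X_n'\in\mathscr B$ with
  $\Phi_n(X_n')=\phi(\Phi_n(X_n))$.

  The two trajectories are bounded in $C^2([0,t_1];\ell^2)$, uniformly in $n$. Along
  a subsequence they converge at each atom in $C^1([0,t_1])$. Their stencils
  converge boundedly and componentwise, so the forces converge by the assumptions
  of \S\ref{sec:V}. By Fatou's lemma the limits $e,e'$ are bounded in $\ell^2$
  together with their velocities. Hence $u:=u^*+e$ and $u':=u^*+e'$ are solutions of
  \eqref{eq:newton} that satisfy \eqref{eq:ball}. The relation \eqref{eq:pair}
  passes to the limit because $v$ is finitely supported.
\end{proof}

\section{Conclusion}
For crystals with summable interactions, the time interval on which a classical
Cauchy--Born solution describes the atomistic motion is governed by phonon
stability. Three questions are not settled here: 1.~the marginal case, in which
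$\gmin$ reaches zero without becoming negative; 2.~whether the logarithm in
Corollary~\ref{th:cor} can be removed; and 3.~whether, for $S>1$, the data
$\uc(0),\duc(0)$ are admissible beyond the cases of Remark~\ref{rem:data}. We make
no claim after the formation of shocks, for which see \cite{BJ}.

\appendix
\section{Auxiliary Product and Commutator Estimates}
\begin{lemma}\label{th:prod}
  Let $n_1,\dots,n_l\in\{0,\dots,s\}$ and $\sum_in_i\le s+1$. Then
  $\|\prod_if_i\|_{L^2}\lesssim\prod_i\|f_i\|_{H^{s-n_i}}$.
\end{lemma}
\begin{proof}
  The factors with $s-n_i>d/2$ are bounded. If at most one other factor remains, we
  are done. If $l'\ge2$ remain, then each lies in $L^{p_i}$ whenever
  $\frac12-\frac{s-n_i}d<\frac1{p_i}\le\frac12$. The lower bounds sum to at most
  $\frac12-\frac1d\big((l'-1)(s-\frac d2)-1\big)<\frac12$. So we can choose
  $\sum1/p_i=\frac12$ and apply H\"older's inequality.
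\end{proof}

\begin{lemma}\label{th:comm}
  In the setting of Section~\ref{sec:stress}, let $\Sigma:=W'$ and
  $\mathscr C:=(\Sigma(w))_h-\Sigma(w_h)$. Then
  $\|\pp^\beta\mathscr C\|_{L^2}\lesssim h^{s+1-|\beta|}$ for $|\beta|\le s+1$ and
  $t\in[-h,T]$. In particular, $\mathscr C=\OO^1(h^s)$.
\end{lemma}
\begin{proof}
  All norms are those of $L^\infty_tL^2_x$, on intervals slightly longer than
  $[-h,T]$. For $|\beta|=s$ let
  $Q_\beta(w):=\pp^\beta\Sigma(w)-\Sigma'(w)\pp^\beta w$. The chain rule and
  Lemma~\ref{th:prod} show that $\|\pp Q_\beta(w)\|\lesssim1$, and the same holds
  for $w_h$.

  {\it Order zero.} Let
  $\varphi_Y(\theta):=\Sigma(w(X+\theta Y))-\Sigma'(w(X))\,w(X+\theta Y)$. Then
  \[
    \mathscr C=\int\vartheta(Y)\big[\varphi_Y(h)-\varphi_Y(0)\big]\dd Y
    -\big[\Sigma(w_h)-\Sigma(w)-\Sigma'(w)(w_h-w)\big].
  \]
  The last bracket has norm
  $\lesssim\|w_h-w\|_{L^\infty}\|w_h-w\|\lesssim h^{s+1}$. For $1\le j\le s$,
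  $\varphi_Y^{(j)}(0)$ is a homogeneous polynomial of degree $j$ in $Y$, and it
  integrates to zero against $\vartheta$. With $\pp_Y:=Y\cdot\pp$ and
  $Q_Y:=\pp_Y^s\Sigma(w)-\Sigma'(w)\pp_Y^sw$, we have
  \begin{align*}
    \varphi_Y^{(s)}(\theta)-\varphi_Y^{(s)}(0)
    ={}&\big[\Sigma'(w(X+\theta Y))-\Sigma'(w(X))\big]\pp_Y^sw(X+\theta Y)\\
    &+Q_Y(X+\theta Y)-Q_Y(X).
  \end{align*}
  This has norm $O(\theta)$, since $w$ is Lipschitz and $\|\pp Q_Y\|\lesssim1$.
  Taylor's formula gives $\|\mathscr C\|\lesssim h^{s+1}$.

  {\it Order $s+1$.} Let $|\beta|=s$. Then
  \[
    \pp\pp^\beta(\Sigma(w))_h(X)
    =-\frac1h\int\pp\vartheta(Y)\big(\Sigma'(w)\pp^\beta w\big)(X+hY)\dd Y
    +(\pp Q_\beta(w))_h(X).
  \]
  In the integral, $\Sigma'(w(X+hY))=\Sigma'(w_h(X))+O(h)$. Hence the left-hand side
  equals $\Sigma'(w_h)\pp\pp^\beta w_h$ up to a term of bounded norm. The same is
  true of $\pp\pp^\beta\Sigma(w_h)$, so $\|\pp^{s+1}\mathscr C\|\lesssim1$.

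  The intermediate orders follow by applying \eqref{eq:moll} to
  $\mathscr C=\mathscr C_h+(\mathscr C-\mathscr C_h)$.
\end{proof}

\section{Examples of Admissible Potentials}\label{sec:examples}
Let the reference positions be $\mathsf Ax$, $x\in\eps\Lambda$, with $\mathsf A$
invertible, and put $r_\rho:=|\mathsf A\rho+g_\rho|$. Consider site energies
\[
  V^a(g)=\sum_{\rho^-=a}\varphi_\rho(r_\rho)
  +\Psi_a\Big(\sum_{\rho^-=a}\psi_\rho(r_\rho)\Big),
\]
which include pair and embedded atom potentials. The functions
$\varphi_\rho,\psi_\rho$ depend only on $\rho^\pm$ and are smooth on $(0,\infty)$.
Their $j$-th derivatives are $O(r^{-\alpha-j})$ as $r\to\infty$, for $0\le j\le k$,
with $\alpha>d$. The functions $\Psi_a$ are smooth on $\R$.

Suppose that the continuum solution does not interpenetrate: for some $\kappa>0$
and all $t\le T$, $x$, $x'$ and $\rho$,
\[
  |\mathsf A(x-x')+U(t,x)-U(t,x')|\ge3\kappa|x-x'|,\qquad
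  |\mathsf A\rho+g(w(t,x))_\rho|\ge3\kappa|\rho| .
\]
Then $|\mathsf A\rho+D_\rho\uc|\ge2\kappa|\rho|$ for small $\eps$. This follows from
the first condition for long bonds, since $p$ is bounded, and from the second for
the finitely many others.

Multiply $\varphi_\rho$ and $\psi_\rho$ by $\zeta(r_\rho/|\rho|)$, where $\zeta$ is
smooth, vanishes on $[0,\kappa/2]$ and equals one on $[\kappa,\infty)$. This does
not affect $W$ or $\gamma$ along the solution, the symmetry \eqref{eq:symm}, or any
trajectory with $\|D(u-\uc)\|_{\ell^\infty}<\kappa$. Theorem~\ref{th:main}, with $c$
small, and Corollary~\ref{th:cor} thus carry over from the modified potential to the
original one. In the corollary, a trajectory that feels the modification has
already deviated by $\kappa$.

The $j$-th derivatives of the modified functions with respect to $g_\rho$ are
$O(|\rho|^{-\alpha-j})$, uniformly on $\R^d$. By the chain rule, $m(\brho)$ is bounded
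by a sum over the partitions of $\brho$ into blocks of equal bonds, with one factor
$C|\rho|^{-\alpha}$ for each block. Hence \eqref{eq:decay} holds and
\[
  \omega_\nu\lesssim\sum_\rho|\rho|^{-\alpha}\min(1,\eps|\rho|)^\nu,
\]
which is \eqref{eq:rates}. For the electron density $\psi$, the analysis in \cite{OT}
requires an exponent larger than $d+4$.

\section{Sharpness}
\subsection{The rates}
\begin{proposition}\label{th:sharp}
  Let $\Lambda=\Z^d$ and consider one of the following harmonic potentials.

  (a) $\nu=2$ and $V=\frac14\sum_\rho a_\rho|g_\rho|^2$, where the $a_\rho\ge0$ are
  invariant under the symmetries of the cube, $a_{e_1}>0$, and
  $\sum_\rho a_\rho|\rho|^2<\infty$.

  (b) $\nu=1$, $d=2$ and
  $V=\frac12(|g_{e_1}|^2+|g_{e_2}|^2)+\frac14g_{e_1}\cdot Jg_{2e_1}$, where $J$ is the
  rotation by $\pi/2$.

  Then all states are stable, and there is a smooth solution $U$ such that, for each
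  $T>0$ and small $\eps$, every solution of \eqref{eq:newton} satisfies
  $\max_{[0,T]}\|u-\uc\|_\EE\gtrsim\omega_\nu$.
\end{proposition}
\begin{proof}
  Stability is clear in (a). In (b), the Hessian form is
  $|v|_1^2+\frac12\la D_{e_1}v,JD_{e_1}v(\cdot+\eps e_1)\ra\ge\frac12|v|_1^2$.

  The two equations read $\ddot u+L_\eps u=0$ and $\ddot U+L_0U=0$, with Fourier
  multipliers $L_\eps(\zeta)$ and $L_0(\zeta)$. Let $1\le|\zeta|\le2$. In (a), with
  $\theta_\rho:=\eps\zeta\cdot\rho$,
  \[
    L_0-L_\eps=\eps^{-2}\sum_\rho a_\rho
    \big(\tfrac12\theta_\rho^2-1+\cos\theta_\rho\big)
    \approx\sum_\rho a_\rho|\rho|^2\min(1,\eps|\rho|)^2\approx\omega_2 .
  \]
  Here we used that $\frac12\theta^2-1+\cos\theta\approx\theta^2\min(1,\theta^2)$, and
  that some image $\rho'$ of $\rho$ under the cubic group has
  $|\zeta\cdot\rho'|\ge|\rho|/d$. In (b), $\omega_1\approx\eps$ and
  $L_\eps-L_0=\frac i2\eps\zeta_1^3J+O(\eps^2)$.

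  Let $U\ne0$ be a solution whose spatial Fourier transform is smooth and supported in
  $1\le|\zeta|\le2$, and let $R:=(L_0-L_\eps)U$. For such functions the $\ell^2$ and
  $L^2$ norms agree when $\eps$ is small. Fix a nonzero $\varphi\in C_c^\infty(0,T)$
  with $\varphi\ge0$. Then $\int\varphi\|R\|_{\ell^2}^2\dd t\gtrsim\omega_\nu^2$,
  while $\|R\|_{\ell^2}+\|R\|_\EE\lesssim\omega_\nu$. The error $e=u-U$ satisfies
  $\ddot e+L_\eps e=R$. Testing with $\varphi R$ gives
  \[
    \omega_\nu^2\lesssim\int_0^T\Big(\varphi\la V''De,DR\ra
    -\la\dot e,\pp_t(\varphi R)\ra\Big)\dd t
    \lesssim\omega_\nu\max_{[0,T]}\|e\|_\EE .\qedhere
  \]
\end{proof}

The choice $a_\rho=|\rho|^{-\alpha-2}$ shows that all three cases of
\eqref{eq:rates} are sharp for $\nu=2$. For $\alpha\le d$ the Cauchy--Born moduli of
this example are infinite.

\subsection{Loss of stability along a smooth solution}
Let $d=S=1$, $\varphi_1(y):=1-\cos y$, $\varphi_2(y):=y^2/8-\varphi_1(y/2)$, and
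\[
  V(g):=\tfrac12\sum_\pm\big(\varphi_1(g_{\pm1})+\varphi_2(g_{\pm2})\big).
\]
Then $W(F)=F^2/2$, so that \eqref{eq:cb} is the linear wave equation and
$T^*=\infty$. In atomic units the Hessian has the symbol
$|e^{i\zeta}-1|^2\big(\cos F+(1-\cos F)\cos^2\frac\zeta2\big)$, and hence
$\gamma(F)=\cos F$. If $\max_x|\nabla U|$ starts below $\pi/2$ and crosses this value
when it first reaches it, then Theorem A holds before that time and Theorem B after
it. The continuum solution itself shows no sign of the breakdown.

\begin{thebibliography}{99}
\bibitem{BJ} X.~Blanc and M.~Josien. From the Newton equation to the wave equation:
  the case of shock waves. arXiv:1605.00974.
\bibitem{BLL} X.~Blanc, C.~Le~Bris and P.-L.~Lions. From the Newton equation to the
  wave equation in some simple cases. {\em Netw. Heterog. Media} 7 (2012), 1--41.
\bibitem{BoSm} J.~L.~Bona and R.~Smith. The initial-value problem for the
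  Korteweg--de Vries equation. {\em Philos. Trans. Roy. Soc. London A} 278 (1975),
  555--601.
\bibitem{Br} J.~Braun. Connecting atomistic and continuous models of elastodynamics.
  {\em Arch. Ration. Mech. Anal.} 224 (2017); arXiv:1606.01723.
\bibitem{BS} J.~Braun and B.~Schmidt. Existence and convergence of solutions of the
  boundary value problem in atomistic and continuum nonlinear elasticity theory.
  arXiv:1604.00197.
\bibitem{CKS} C.~Chong, P.~G.~Kevrekidis and G.~Schneider. Justification of leading
  order quasicontinuum approximations of strongly nonlinear lattices.
  arXiv:1303.5568.
\bibitem{Da} C.~M.~Dafermos. The second law of thermodynamics and stability.
  {\em Arch. Ration. Mech. Anal.} 70 (1979), 167--179.
\bibitem{EM1} W.~E and P.~Ming. Cauchy--Born rule and the stability of crystalline
  solids: static problems. {\em Arch. Ration. Mech. Anal.} 183 (2007), 241--297.
\bibitem{EM2} W.~E and P.~Ming. Cauchy--Born rule and the stability of crystalline
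  solids: dynamic problems. {\em Acta Math. Appl. Sin. Engl. Ser.} 23 (2007),
  529--550.
\bibitem{Ho} H.~Hofer. On the topological properties of symplectic maps.
  {\em Proc. Roy. Soc. Edinburgh A} 115 (1990), 25--38.
\bibitem{HZ} H.~Hofer and E.~Zehnder. {\em Symplectic Invariants and Hamiltonian
  Dynamics}. Birkh\"auser, 1994.
\bibitem{HO} T.~Hudson and C.~Ortner. On the stability of Bravais lattices and their
  Cauchy--Born approximations. {\em ESAIM Math. Model. Numer. Anal.} 46 (2012),
  81--110.
\bibitem{HKM} T.~J.~R.~Hughes, T.~Kato and J.~E.~Marsden. Well-posed quasi-linear
  second-order hyperbolic systems with applications to nonlinear elastodynamics and
  general relativity. {\em Arch. Ration. Mech. Anal.} 63 (1977), 273--294.
\bibitem{Kr} H.-O.~Kreiss. Problems with different time scales for partial
  differential equations. {\em Comm. Pure Appl. Math.} 33 (1980), 399--439.
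\bibitem{Ku} S.~B.~Kuksin. Infinite-dimensional symplectic capacities and a squeezing
  theorem for Hamiltonian PDE's. {\em Comm. Math. Phys.} 167 (1995), 531--552.
\bibitem{OT} C.~Ortner and F.~Theil. Nonlinear elasticity from atomistic mechanics.
  arXiv:1202.3858 (the version cited here). Published as: Justification of the
  Cauchy--Born approximation of elastodynamics. {\em Arch. Ration. Mech. Anal.} 207
  (2013), 1025--1073.
\bibitem{VKO} B.~Van~Koten and C.~Ortner. Symmetries of $2$-lattices and second order
  accuracy of the Cauchy--Born model. arXiv:1203.5854.
\bibitem{VD} \'A.~Vi\'udez and D.~G.~Dritschel. Optimal potential vorticity balance of
  geophysical flows. {\em J. Fluid Mech.} 521 (2004), 343--352.
\end{thebibliography}

\end{document}
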